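\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tp}{{}^t\hspace{-1pt}}

\title{A short construction of integral holographic operators\\
on Hermitian symmetric spaces of tube type}
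\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakahama expressed holographic operators into a tensor product of two spaces of
vector-valued holomorphic functions on a domain of tube type as integrals over
totally real contours. We give a short proof of his theorems by letting the
complex conformal group move the contour. The integral is then a holomorphic
function of the group element, and it is invariant under a real form of the
stabilizer of the two ends of the contour. Hence it is locally a holomorphic
function of these ends. We also relax the condition for the absence of poles,
and remove an irreducibility assumption.
\end{abstract}

\section{Introduction}

In this note we give a short proof of the main theorems of Nakahama
\cite[Theorems 4.1, 4.2]{N} on integral holographic operators.

We begin with the case of rank one. Let $\Pi$ be the upper half plane, and write
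$\cO_\lambda(\Pi)$ for the holomorphic functions on $\Pi$ with the action of
$\widetilde{SL}(2,\mathbb{R})$ of weight $\lambda$. The Rankin--Cohen brackets map
$\cO_\lambda(\Pi)\mathbin{\hat\otimes}\cO_\mu(\Pi)$ to $\cO_{\lambda+\mu+2l}(\Pi)$.
An intertwining operator going the other way is called a holographic operator.

\begin{theorem}[Kobayashi--Pevzner \cite{KP}]\label{thm_KP}
If $l\in\BZ_{\ge0}$ and $\Re\lambda,\Re\mu>-l$, then
\[ f\longmapsto (x-y)^{1-\lambda-\mu-l}\int_{[y,x]}(w-y)^{\lambda+l-1}(x-w)^{\mu+l-1}f(w)\,dw \]
is a holographic operator from $\cO_{\lambda+\mu+2l}(\Pi)$ to
$\cO_\lambda(\Pi)\mathbin{\hat\otimes}\cO_\mu(\Pi)$.
\end{theorem}

This case is studied further in \cite{La}, and Rankin--Cohen brackets in higher
rank are studied in, e.g., \cite{Cl}. Nakahama \cite{N} extended Theorem
\ref{thm_KP} to all irreducible domains $D\simeq G/K$ of tube type and to
vector-valued functions. The segment becomes a totally real submanifold
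$C(x,y)\subset D$. This does not depend holomorphically on $(x,y)$, and the main
difficulty is to show that the integral does. In \cite{N} this is reduced to
$y=0$ by a symmetry in $x,y$ and Hartogs' theorem. That case is treated by
lifting the integral to an open subset of $K^\BC$, and then using a global
decomposition of $K^\BC$, Stokes' theorem, and analytic continuation in the
parameters. Separate arguments show that the integrand is single-valued, and
bound the contours in the invariant metric. We know of no other proof in higher rank.

Here we integrate over the translates $g.I$ of one fixed contour $I$, with $g$ in
the complex group $G^\BC$. One change of variables gives the intertwining
property and shows that the integral is holomorphic in $g$. The contour $I$ is
preserved by a real form of the stabilizer of its two ends, so by the
Cauchy--Riemann equations the integral locally depends only on the ends of
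$g.I$. This argument (Lemma \ref{lem_hol}) replaces the whole proof of holomorphy
described above. Moreover, the branches of the integrand are fixed by their
values at the ends, so that no monodromy has to be examined, and the metric bound
is replaced by the compactness of $K$.

The operator, the contour, and the statements of Lemma \ref{lem_cov} and of the
last part of Lemma \ref{lem_q} are Nakahama's. So are the use of a change of
variables for the intertwining property, the rescaling by $P(u^{1/2})$ in Lemma
\ref{lem_est}, and the reduction to constant functions in Section
\ref{subsec_thm2}. We prove everything of this that we need, and assume no result
of \cite{N}. Passing from a real group to its complexification by holomorphy is
classical, as in Weyl's unitary trick and in \cite{HW}. Functionals on highest
weight modules that are invariant under the automorphisms of the cone are studied
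in \cite{KN}. For Lorentz cones, real integrals over causal diamonds, viewed as
fields on the space of pairs of points, are known in conformal field theory as
OPE blocks \cite{BHHM,CLMMS}.

Section \ref{sec_prelim} collects the standard facts that we use. Section
\ref{sec_contour} introduces the contours and the integrand. The theorems are
stated and proved in Section \ref{sec_main}.

\section{Preliminaries}\label{sec_prelim}

General references for this section are \cite{FK,Lo}.

\subsection{Jordan algebras and the conformal group}

Let $\fn^+$ be a simple Euclidean Jordan algebra of rank $r$ and dimension $n$,
with unit $e$ and symmetric cone $\Omega$, and put $\fp^+:=\fn^+\otimes\BC$. We
write $L(x)$ for the multiplication by $x$, $P(x):=2L(x)^2-L(x^2)$, $\det$ for the
Jordan determinant, and $\Det$ for the determinant of a linear map. Transposes and
gradients refer to $(x|y):=\tr(x\circ y)$. Let $D\subset\fp^+$ be the open unit
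ball of the spectral norm $|\cdot|_\infty$, let $T_\Omega:=\fn^++i\Omega$, and let
\[ I:=\Omega\cap(e-\Omega)=\Omega\cap D \]
be the convex set of elements of $\fn^+$ with all eigenvalues in $(0,1)$.

Let $G^\BC$ be the connected adjoint group of the Kantor--Koecher--Tits algebra
$\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$. It acts on the compact dual of $D$, in
which $\fp^+$ is open and dense. It is generated by the translations
$t_b.x=x+b$, the connected linear group $K^\BC\subset GL(\fp^+)$, and the inversion
$J.x=-x^{-1}$. The stabilizers of $0$ and of $\infty:=J.0$ have the Lie algebras
$\fk^\BC\oplus\fp^-$ and $\fp^+\oplus\fk^\BC$. If $x,g.x\in\fp^+$, then the
differential $\kappa(g,x)$ of $g$ at $x$ lies in $K^\BC$. For example,
$\kappa(J,x)=P(x)^{-1}$. For $k\in K^\BC$ and invertible $x,y\in\fp^+$ we have
\begin{gather}
P(kx)=kP(x)\tp k,\qquad (kx)^{-1}=\tp k^{-1}x^{-1}, \label{eq_str}\\
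\Det P(x)=\det(x)^{\frac{2n}{r}},\quad \det(P(y)x)=\det(y)^2\det(x),\quad
\nabla\log\det(x)=x^{-1}, \label{eq_det}\\
P(x^{-1}\pm y^{-1})=P(x)^{-1}P(x\pm y)P(y)^{-1} \label{eq_inv}
\end{gather}
(see \cite[Section VIII.2, Proposition III.4.2, Lemma X.4.4]{FK}), where
$\frac{2n}{r}\in\BZ$. By \cite[Theorem VII.1.7]{FK},
\begin{equation}\label{eq_beta}
\int_I\det(z)^{a-\frac nr}\det(e-z)^{b-\frac nr}\,dz<\infty
\qquad\text{if } a,b>\tfrac nr-1 .
\end{equation}

Let $G\subset G^\BC$ be the identity component of the automorphism group of $D$.
It is transitive on $D$. The stabilizer $K\subset K^\BC$ of $0$ is compact and
acts unitarily for $(x|\overline y)$, and $\fp^+=K\overline\Omega$ (polar
decomposition). Let $L_0\subset K^\BC$ be the identity component of the linear
automorphism group of $\Omega$. The Lie algebras $\fk,\fl$ of $K,L_0$ are real
forms of $\fk^\BC$, and $iL(v)\in\fk$ for $v\in\fn^+$. The Cayley transform is an
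element $g_c\in G^\BC$ with $g_c.D=T_\Omega$.

\subsection{Representations on holomorphic functions}

A tilde denotes a universal covering group. Let $(\sigma,V_\sigma)$ be an
irreducible finite-dimensional representation of $\widetilde K$, extended
holomorphically to $\widetilde K^\BC$. The cocycle $\kappa$ lifts to
$\widetilde G\times D\to\widetilde K^\BC$, and $\widetilde G$ acts on
$\cO(D,V_\sigma)$ by
\[ (\hat\sigma(g^{-1})f)(x):=\sigma(\kappa(g,x))^{-1}f(g.x). \]
The same formula with $g=g_c$ identifies $\cO(T_\Omega,V_\sigma)$ with
$\cO(D,V_\sigma)$ as a representation. On $V_\sigma\otimes V_\tau$-valued
functions of $(x,y)$ we use the diagonal action, with the multiplier
$\sigma(\kappa(g,x))^{-1}\otimes\tau(\kappa(g,y))^{-1}$.

Fix a Jordan frame $e_1,\dots,e_r$, put $h_j:=2L(e_j)$, and define $\gamma_i$ by
$\gamma_i(h_j)=2\delta_{ij}$. As positive restricted roots of $\fk^\BC$ we take
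$\frac12(\gamma_i-\gamma_j)$, $i<j$. The restricted lowest weight of $\sigma$ has
the form $-\frac12\sum_j\lambda_j\gamma_j$ with $\lambda_j\in\BC$ and
$\lambda_j-\lambda_{j+1}\in\BZ_{\ge0}$. We give $V_\sigma$ an inner product
invariant under $[\fk,\fk]$. Since the center of $\fk$ acts by scalars,
$d\sigma(\fk)$ consists of normal operators. For $t\in\Omega$, we regard
$P(t)=\exp(2L(\log t))$ as an element of $\widetilde K^\BC$.

\begin{lemma}\label{lem_norm}
For $t\in I$, we have $\|\sigma(P(t))^{-1}\|\le\det(t)^{\Re\lambda_r}$ and
$\|\sigma(P(t))\|\le\det(t)^{-\Re\lambda_1}$.
\end{lemma}

\begin{proof}
If $t=\sum_jt_jc_j$ is a spectral decomposition, then
$\sigma(P(t))^{-1}=\prod_jt_j^{S_j}$ with the normal operators
$S_j:=-d\sigma(2L(c_j))$. Every weight is the lowest weight plus a sum of positive
roots. Hence the eigenvalues of $-d\sigma(h_1)$ have real parts $\le\Re\lambda_1$,
and those of $-d\sigma(h_r)$ have real parts $\ge\Re\lambda_r$. Each $S_j$ is
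conjugate to both operators, as $K\cap L_0$ is transitive on primitive
idempotents. Since $0<t_j<1$, the lemma follows.
\end{proof}

\section{Definition of the contours and the integrand}\label{sec_contour}

Suppose that $x,w,y\in\fp^+$ have pairwise invertible differences. By
\eqref{eq_inv} we can define
\begin{equation}\label{eq_xi}
\xi=\xi(x,w,y):=\bigl((w-y)^{-1}+(x-w)^{-1}\bigr)^{-1},
\end{equation}
and $P(\xi)^{-1}=P(w-y)^{-1}P(x-y)P(x-w)^{-1}$.

\begin{lemma}\label{lem_cov}
Let $g\in G^\BC$. Whenever the points involved lie in $\fp^+$, we have
\begin{enumerate}
\item $P(g.x-g.y)=\kappa(g,x)P(x-y)\tp\kappa(g,y)$, so that $g$ preserves the
invertibility of differences;
\item $\xi(g.x,g.w,g.y)=\kappa(g,w)\xi(x,w,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is a rational identity in $(x,y)$, and by the chain rule it is stable
under composition. It is trivial for $t_b$, and holds for $K^\BC$ and for $J$ by
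\eqref{eq_str} and \eqref{eq_inv}.

(2) By \eqref{eq_det}, $\xi^{-1}=\frac r{2n}\nabla_w\log R$ with
$R:=\Det P(w-y)/\Det P(x-w)$. By (1), applying $g$ to the three points multiplies
$R$ by a factor independent of $w$. Thus
$\tp\kappa(g,w)\xi(g.x,g.w,g.y)^{-1}=\xi(x,w,y)^{-1}$, and \eqref{eq_str} gives (2).
\end{proof}

By a \emph{contour} we mean a set $C=g.I$ together with its \emph{ends}
$(x,y)=(g.e,g.0)$, where $g\in G^\BC$ and $g.\overline I\subset\fp^+$. For
$u\in I$ put $a_u:=P(u^{1/2})$. Then $a_u.I=\Omega\cap(u-\Omega)\subset I$ is a
contour with ends $(u,0)$, and $|z|_\infty\le|u|_\infty<1$ on it. For $\cD=D$ or
$T_\Omega$, let
\[ (\cD\times\cD)^\times:=\{(x,y)\in\cD\times\cD\mid\det(x-y)\ne0\}. \]

\begin{lemma}\label{lem_q}
The map $q\colon G\times I\to(D\times D)^\times$, $q(g,u):=(g.u,g.0)$, is
surjective and open. The contour
\[ C(x,y):=ga_u.I=g.(\Omega\cap(u-\Omega)) \]
depends only on $(x,y)=q(g,u)$.
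\end{lemma}

\begin{proof}
Surjectivity follows from the transitivity of $G$ and from
$\fp^+=K\overline\Omega$. For openness it is enough, by equivariance, to show that
$dq$ is onto at $(1,u)$. Varying $u$ gives $\fn^+\times0$. The elements
$iL(v)\in\fk$ give $iL(u)\fn^+\times0=i\fn^+\times0$, as $L(u)$ is positive
definite. Finally, the image projects onto the second factor by transitivity.

If $q(g,u)=q(g',u')$, then $k:=g'^{-1}g\in K$ and $ku=u'$. Hence
$P(u')=(kP(u)k^{-1})(k\,\tp k)$. The left side and the first factor are positive
definite, and the second factor is unitary. So $k\,\tp k=1$, that is,
$\overline k=k$. Thus $k$ permutes the components of the set of invertible
elements of $\fn^+$. Since $ku=u'$, we get $k\Omega=\Omega$ and $ka_u.I=a_{u'}.I$.
\end{proof}

In particular, $C(g.x,g.y)=g.C(x,y)$ for $g\in G$. On the tube domain we set
$C(g_c.x,g_c.y):=g_c.C(x,y)$.

Now let $C$ be any contour, with ends $(x,y)$. The sets $C\cup\{x\}$ and
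$C\cup\{y\}$ are homeomorphic to convex sets. Therefore the $K^\BC$-valued maps
\[ \alpha_C(w):=P(x-y)P(w-y)^{-1},\qquad \beta_C(w):=P(x-y)P(x-w)^{-1}, \]
defined on these two sets respectively, have unique continuous lifts to
$\widetilde K^\BC$ with
\[ \alpha_C(x)=1,\qquad\beta_C(y)=1. \]
We always use these lifts. Let $dw$ be the holomorphic $n$-form which extends the
Euclidean volume form of $\fn^+$. The form
\[ \omega:=\det(x-y)^{\frac nr}\det(w-y)^{-\frac nr}\det(x-w)^{-\frac nr}\,dw \]
is defined up to sign, and we let $\nu_C$ be the positive measure $|\omega|$ on $C$.

\begin{lemma}\label{lem_lift}
Suppose $g\in G^\BC$ and $g.\overline C\subset\fp^+$, and take any continuous lift
$\kappa(g,\cdot)\colon\overline C\to\widetilde K^\BC$. Then $g$ carries $\nu_C$ to
$\nu_{g.C}$, and
\[ \alpha_{g.C}(g.w)=\kappa(g,x)\alpha_C(w)\kappa(g,w)^{-1},\qquad
\beta_{g.C}(g.w)=\kappa(g,y)\beta_C(w)\kappa(g,w)^{-1}. \]
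\end{lemma}

\begin{proof}
Both identities hold in $K^\BC$ by Lemma \ref{lem_cov}\,(1). They hold in
$\widetilde K^\BC$ because both sides equal $1$ at $w=x$, respectively at $w=y$.
Next, $\omega^2=\Det P(\xi)^{-1}(dw)^2$. By Lemma \ref{lem_cov}\,(2), $g$
multiplies both $\Det P(\xi)$ and $(dw)^2$ by $\Det\kappa(g,w)^2$. So $g$
preserves $\omega$ up to sign.
\end{proof}

Since $\omega$ is real on $I$, the proof shows that it is real on every contour.
Thus integration against $\nu_C$ is integration against $\omega$, with $C$
oriented by $\omega$. On $C(u,0)$, $u\in I$, our conventions give the principal
branches and the usual orientation, and by Lemma \ref{lem_lift} they vary
continuously under $G$. Hence they are the conventions of \cite{N}.

\section{Construction of the holographic operators}\label{sec_main}

\subsection{Main theorems}

Let $\sigma,\tau,\rho$ be irreducible finite-dimensional representations of
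$\widetilde K$, and put $\pi:=\sigma\otimes\tau$. Let
$-\frac12\sum_j\lambda_j\gamma_j$ and $-\frac12\sum_j\mu_j\gamma_j$ be the
restricted lowest weights of $\sigma$ and $\tau$, and put
\[ \delta:=\lambda_1+\mu_1-\lambda_r-\mu_r\in\BZ_{\ge0}. \]
Let $m\in\BZ$ satisfy $\Re\lambda_r+m>\frac nr-1$ and $\Re\mu_r+m>\frac nr-1$, and let
\[ \rK\in\bigl(\cP(\fp^+)\det{}^m\otimes\Hom_\BC(V_\rho,V_\pi)\bigr)^{\widetilde K}. \]
That is, $\det^{-m}\rK$ is a polynomial, and
\begin{equation}\label{eq_K}
\rK(kx)=\pi(k)\rK(x)\rho(k)^{-1}
\end{equation}
for $k\in\widetilde K$, hence for $k\in\widetilde K^\BC$. For a contour $C$ with
ends $(x,y)$ and a continuous function $f\colon\overline C\to V_\rho$, put
\[ \langle C,f\rangle:=\int_C\bigl(\sigma(\alpha_C(w))\otimes\tau(\beta_C(w))\bigr)
\rK(\xi(x,w,y))f(w)\,d\nu_C(w). \]
The operator of \cite{N} is $(\cF f)(x,y):=\langle C(x,y),f\rangle$. Written out, it is
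\begin{multline*}
(\cF f)(x,y)=\det(x-y)^{\frac nr}\pi(P(x-y))\int_{C(x,y)}
\det(w-y)^{-\frac nr}\det(x-w)^{-\frac nr}\\
\times\bigl(\sigma(P(w-y))^{-1}\otimes\tau(P(x-w))^{-1}\bigr)\rK(\xi(x,w,y))f(w)\,dw .
\end{multline*}

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{N}}]\label{thm1}
Let $\cD=D$ or $T_\Omega$. The integral converges absolutely, and
\[ \cF\colon\cO(\cD,V_\rho)\longrightarrow\cO((\cD\times\cD)^\times,V_\sigma\otimes V_\tau) \]
is a continuous $\widetilde G$-intertwining operator. If $2m\ge\delta-1$, then
$\cF$ maps continuously into $\cO(\cD\times\cD,V_\sigma\otimes V_\tau)$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{N}}]\label{thm2}
The operator $\cF$ also maps continuously into
$\cO(\cD\times\cD,V_\sigma\otimes V_\tau)$ if
\begin{equation}\label{eq_hyp}
\bigl(\cP(\fp^+)[\det{}^{-1}]\otimes\Hom_\BC(V_\rho,V_\pi)\bigr)^{\widetilde K}
=\bigl(\cP(\fp^+)\otimes\Hom_\BC(V_\rho,V_\pi)\bigr)^{\widetilde K}.
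\end{equation}
\end{theorem}

In \cite{N}, the last part of Theorem \ref{thm1} is stated for $2m\ge\delta$, and
Theorem \ref{thm2} has the further assumptions that $m\ge0$ and that
$\cO(D,V_\rho)$ is irreducible.

We prove Theorem \ref{thm1} in three steps:
\begin{enumerate}
\item convergence and the intertwining property (Section \ref{subsec_int}),
\item holomorphy on $(D\times D)^\times$ (Section \ref{subsec_hol}),
\item continuity and extension to $D\times D$ (Section \ref{subsec_ext}).
\end{enumerate}
Theorem \ref{thm2} is then deduced in Section \ref{subsec_thm2}.

\subsection{Proof of convergence and of the intertwining property}\label{subsec_int}

\begin{lemma}\label{lem_rule}
The integral $\langle C,f\rangle$ converges absolutely. For $g$ as in Lemma
\ref{lem_lift} and $f$ continuous on $g.\overline C$, we have
\begin{equation}\label{eq_rule}
\langle g.C,f\rangle=\bigl(\sigma(\kappa(g,x))\otimes\tau(\kappa(g,y))\bigr)\langle C,f^g\rangle,
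\qquad f^g(w):=\rho(\kappa(g,w))^{-1}f(g.w).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $g.w$ for the variable on the left, and apply Lemma \ref{lem_lift}. This
gives \eqref{eq_rule} as an equality of integrands, because by Lemma
\ref{lem_cov}\,(2) and \eqref{eq_K},
\[ \pi(\kappa(g,w))^{-1}\rK(\xi(g.x,g.w,g.y))=\rK(\xi(x,w,y))\rho(\kappa(g,w))^{-1}. \]
So we need to check convergence only for $C=I$. There $\xi(e,z,0)=z-z^2\in I$,
$d\nu_I(z)=\det(z-z^2)^{-\frac nr}dz$, and
\[ \langle I,f\rangle=\int_IW(z)\rK(z-z^2)f(z)\,d\nu_I(z),\qquad
W(z):=\sigma(P(z))^{-1}\otimes\tau(P(e-z))^{-1}. \]
Convergence follows from the two bounds
\begin{equation}\label{eq_bounds}
\sup_{\zeta\in I}\det(\zeta)^{-m}\|\rK(\zeta)\|<\infty,\qquad
\int_I\|W(z)\|\det(z-z^2)^m\,d\nu_I(z)<\infty .
\end{equation}
The first holds as $\det^{-m}\rK$ is a polynomial. The second follows from
\eqref{eq_beta}, since $\det(z-z^2)=\det(z)\det(e-z)$ and
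$\|W(z)\|\le\det(z)^{\Re\lambda_r}\det(e-z)^{\Re\mu_r}$ by Lemma \ref{lem_norm}.
\end{proof}

For $C=C(x,y)$ and $g\in\widetilde G$, formula \eqref{eq_rule} is the intertwining
property of $\cF$. For $g=g_c$, it says that the Cayley transform identifies the
operators $\cF$ on $D$ and on $T_\Omega$. From now on we may therefore take $\cD=D$.

\subsection{Proof of holomorphy}\label{subsec_hol}

The set $\cU:=\{g\in G^\BC\mid g.\overline I\subset D\}$ is open, and contains
$ga_u$ for all $(g,u)\in G\times I$. For $f\in\cO(D,V_\rho)$ and $g\in\cU$, put
\[ \Phi_f(g):=\langle g.I,f\rangle,\qquad p(g):=(g.e,g.0)\in(D\times D)^\times . \]

\begin{lemma}\label{lem_hol}
The function $\cF f$ is holomorphic on $(D\times D)^\times$. Moreover, for each
$(g_0,u_0)\in G\times I$, we have $\Phi_f=(\cF f)\circ p$ on a neighborhood of
$g_0a_{u_0}$ in $\cU$.
\end{lemma}

\begin{proof}
By \eqref{eq_rule},
\begin{equation}\label{eq_Phi}
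\Phi_f(g)=\bigl(\sigma(\kappa(g,e))\otimes\tau(\kappa(g,0))\bigr)
\int_IW(z)\rK(z-z^2)\rho(\kappa(g,z))^{-1}f(g.z)\,d\nu_I(z).
\end{equation}
For $g$ in a small ball in $\cU$, we may lift $\kappa(g,z)$ continuously in
$(g,z)$, $z\in\overline I$, and the lift is holomorphic in $g$. So $\Phi_f$ is
holomorphic, by \eqref{eq_bounds} and dominated convergence.

The element $c:=t_{-e}Jt_{-e}$ acts by $c.z=(e-z)^{-1}-e$, and sends $I,e,0$ to
$\Omega,\infty,0$. Hence the group $H:=c^{-1}L_0c$ preserves $I$ and fixes both
ends, so that
\[ \Phi_f(gh)=\Phi_f(g)\qquad(g\in\cU,\ h\in H). \]
Let $\fh$ be the Lie algebra of $H$. The stabilizer of $(e,0)$ in $G^\BC$ has the
Lie algebra $\Ad(c)^{-1}\fk^\BC=\fh\oplus i\fh$, of complex codimension $2n$. Thus
$p$ is a holomorphic submersion, and $\ker dp_g$ is the left translate of
$\fh\oplus i\fh$. Now $d\Phi_f$ vanishes on the translates of $\fh$ and is complex
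linear, so it vanishes on $\ker dp$. Therefore $\Phi_f=\psi\circ p$ near
$g_0a_{u_0}$, for a function $\psi$ holomorphic near $q(g_0,u_0)$.

For $(g,u)\in G\times I$ near $(g_0,u_0)$ we obtain
\[ (\cF f)(q(g,u))=\Phi_f(ga_u)=\psi(p(ga_u))=\psi(q(g,u)). \]
As $q$ is open, $\cF f=\psi$ near $q(g_0,u_0)$. As $q$ is surjective, the lemma follows.
\end{proof}

\subsection{Proof of continuity and of the extension to $D\times D$}\label{subsec_ext}

\begin{lemma}\label{lem_est}
For each compact $Y\subset D\times D$, there are a compact $Y'\subset D$ and a
constant $c_Y$ such that, for all $f\in\cO(D,V_\rho)$ and
$(x,y)\in Y\cap(D\times D)^\times$,
\[ |(\cF f)(x,y)|\le c_Y|\det(x-y)|^{m-\frac\delta2}\sup_{Y'}|f|. \]
\end{lemma}

\begin{proof}
For $u\in I$, \eqref{eq_Phi} and \eqref{eq_K} give
\[ (\cF f)(u,0)=\Phi_f(a_u)
=\int_I\pi(a_u)W(z)\pi(a_u)^{-1}\rK(a_u(z-z^2))f(a_uz)\,d\nu_I(z). \]
By Lemma \ref{lem_norm}, $\|\pi(a_u)\|\,\|\pi(a_u)^{-1}\|\le\det(u)^{-\delta/2}$.
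The point $a_u(z-z^2)$ lies in $I$, and has determinant $\det(u)\det(z-z^2)$. So by
\eqref{eq_bounds},
\[ |(\cF f)(u,0)|\le c_0\det(u)^{m-\frac\delta2}\sup_{|z|_\infty\le|u|_\infty}|f(z)|, \]
with $c_0$ independent of $u$ and $f$.

Now let $(x,y)=q(g,u)\in Y$. Since $g.0=y$ and $K$ is compact, $g$ has a lift in a
compact set $S\subset\widetilde G$ depending only on $Y$. Then $u=g^{-1}.x$ lies in
a fixed ball $B=\{|z|_\infty\le\theta\}$ with $\theta<1$. The set
$\kappa(S\times B)\subset\widetilde K^\BC$ is compact. In particular,
$|\det(x-y)|/\det(u)$ lies between two positive constants by Lemma
\ref{lem_cov}\,(1). Applying the last estimate to $f^g$ and using \eqref{eq_rule},
we get the claim with $Y'=S.B$.
\end{proof}

Thus $\cF$ is continuous as a map into $\cO((D\times D)^\times,V_\pi)$. Since
$2m\ge\delta-1$ means $m-\frac\delta2\ge-\frac12$, the following version of
Riemann's extension theorem finishes the proof of Theorem \ref{thm1}.

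\begin{lemma}\label{lem_ext}
The space $\cO(D\times D)$ is a closed subspace of $\cO((D\times D)^\times)$, and
carries the induced topology. It contains every $F\in\cO((D\times D)^\times)$ for
which $|\det(x-y)|^{1/2}F$ is locally bounded on $D\times D$.
\end{lemma}

\begin{proof}
The polynomial $t\mapsto\det(x-y+te)$ is monic. So each point of $D\times D$ has a
neighborhood $N$ and an $\varepsilon>0$ with the following property: for
$(x,y)\in N$, the disc $\{(x+te,y)\mid|t|\le\varepsilon\}$ lies in $D\times D$, and
its boundary lies in a fixed compact subset of $(D\times D)^\times$. Consider the
identity
\begin{equation}\label{eq_mean}
F(x,y)=\frac1{2\pi i}\oint_{|t|=\varepsilon}F(x+te,y)\,\frac{dt}t
\qquad\bigl((x,y)\in N\cap(D\times D)^\times\bigr).
\end{equation}
Its right side is holomorphic on all of $N$. Hence $F$ extends to $D\times D$ if
and only if \eqref{eq_mean} holds for every $N$, and the right side then gives the
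extension. This proves the first assertion.

For $(x,y)$ in a dense set, the polynomial above has only simple roots $t_j$. If
$F$ satisfies the stated bound, then $F(x+te,y)=O(|t-t_j|^{-1/2})$, so these
singularities in $t$ are removable. This gives \eqref{eq_mean} on a dense set, and
then everywhere by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{subsec_thm2}

Let $E:=\{f\in\cO(D,V_\rho)\mid\cF f\in\cO(D\times D,V_\pi)\}$. By Theorem
\ref{thm1} and Lemma \ref{lem_ext}, this is a closed invariant subspace, and it
suffices to show that $E=\cO(D,V_\rho)$.

\begin{lemma}\label{lem_const}
If \eqref{eq_hyp} holds, then $E$ contains the constant functions.
\end{lemma}

\begin{proof}
For $v\in V_\rho$ and invertible $x\in D$, put $Q(x)v:=(\cF v)(x,0)$. By
\eqref{eq_rule}, $Q(kx)=\pi(k)Q(x)\rho(k)^{-1}$ for $k\in\widetilde K$. By Lemmas
\ref{lem_est} and \ref{lem_ext}, $\det^lQ$ is holomorphic on $D$ for a large
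integer $l$. The rotations $x\mapsto\exp(i\theta)x$ come from the center of
$\widetilde K$, so they multiply $\det^lQ$ by scalars. Hence $\det^lQ$ is a
homogeneous polynomial, and by \eqref{eq_hyp}, $Q$ is a polynomial.

Since $v$ is constant, \eqref{eq_Phi} shows that $\Phi_v(t_bg)=\Phi_v(g)$ whenever
$g,t_bg\in\cU$. Fix $u\in I$, take $g$ near $a_u$, and put $(x,y):=p(g)$. Then
$t_{-y}g$ is also near $a_u$, and Lemma \ref{lem_hol} gives
\[ (\cF v)(x,y)=\Phi_v(g)=\Phi_v(t_{-y}g)=Q(x-y)v. \]
Since $p$ is open and $(D\times D)^\times$ is connected, $\cF v$ equals the
polynomial $Q(x-y)v$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the constants generate $\cO(D,V_\rho)$ topologically, and in particular if
$\cO(D,V_\rho)$ is irreducible, then Lemma \ref{lem_const} gives
$E=\cO(D,V_\rho)$. This already proves \cite[Theorem 4.2]{N}.

For the general case, let $\chi$ be the character $\Det^{r/2n}$ of
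$\widetilde K^\BC$, and replace $\sigma,\rho$ by $\sigma\otimes\chi^{-s}$,
$\rho\otimes\chi^{-s}$. This adds $s$ to each $\lambda_j$, and changes neither
\eqref{eq_K} nor \eqref{eq_hyp}. We obtain operators $\cF_s$ for $s$ in the half
plane $\Re(\lambda_r+s)+m>\frac nr-1$, which contains $0$. Fix $f\in\cO(D,V_\rho)$.
By \eqref{eq_Phi}, dominated convergence and the openness of $q$, the function
$(\cF_sf)(x,y)$ is continuous in $(s,x,y)$ and holomorphic in $s$. So for
$F=\cF_sf$, both sides of \eqref{eq_mean} are holomorphic in $s$.

Choose $\operatorname{Im}s$ so that $\rho\otimes\chi^{-s}$ is unitary. For all large
$\Re s$, the $V_\rho$-valued polynomials then form an irreducible $\fg^\BC$-module,
namely that of a holomorphic discrete series representation \cite{HC}. The
polynomials are dense, so the first case applies, and $\cF_sf$ satisfies
\eqref{eq_mean} for $s$ on a half line. By the identity theorem, so does
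$\cF_0f=\cF f$. Hence $f\in E$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHHM} J.~de Boer, F.~M.~Haehl, M.~P.~Heller and R.~C.~Myers,
\emph{Entanglement, holography and causal diamonds}, arXiv:1606.03307.
\bibitem{Cl} J.-L.~Clerc, \emph{Rankin--Cohen brackets on tube-type domains},
arXiv:2003.06133.
\bibitem{CLMMS} B.~Czech, L.~Lamprou, S.~McCandlish, B.~Mosk and J.~Sully,
\emph{A stereoscopic look into the bulk}, arXiv:1604.03110.
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones},
Oxford Mathematical Monographs, Oxford University Press, 1994.
\bibitem{HW} D.~Hall and A.~S.~Wightman, \emph{A theorem on invariant analytic
functions with applications to relativistic quantum field theory},
Mat.-Fys. Medd. Danske Vid. Selsk. \textbf{31} (1957), no.~5.
\bibitem{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups IV, V, VI},
Amer. J. Math. \textbf{77} (1955), 743--777; \textbf{78} (1956), 1--41, 564--628.
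\bibitem{KP} T.~Kobayashi and M.~Pevzner, \emph{Inversion of Rankin--Cohen operators
via holographic transform}, Ann. Inst. Fourier \textbf{70} (2020), 2131--2190;
arXiv:1812.09733.
\bibitem{KN} B.~Kr\"otz and K.-H.~Neeb, \emph{Unitary spherical highest weight
representations}, arXiv:math/0006075.
\bibitem{La} Q.~Labriet, \emph{Holographic transform for tensor product of
holomorphic discrete series}, arXiv:2004.14012.
\bibitem{Lo} O.~Loos, \emph{Bounded symmetric domains and Jordan pairs},
Lecture notes, University of California, Irvine, 1977.
\bibitem{N} R.~Nakahama, \emph{Holographic operators for the tensor products of the
spaces of holomorphic functions on Hermitian symmetric spaces of tube type},
arXiv:2603.21472.
\end{thebibliography}

\end{document}
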